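\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Ball's inequality for sets of integers]{Ball's integral inequality for arbitrary sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the $L^p$ norm, $p\geq 2$, of the exponential sum over an arbitrary set of $n\geq 3$ integers. The bound is exact at $p=2$ and asymptotically exact as $p\to\infty$. It gives the optimal constant in the discrete Ball inequality of Melbourne and Roberto, and removes the assumption that the frequencies are consecutive. As applications, we extend Ball's inequality to all distributions on $\Z$ and all bounded densities on $\R$, and we prove the min-entropy power inequality on $\Z$ with the optimal constant $1/2$, together with its equality cases. The main tool is a linear stability inequality between two additive energies.
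\end{abstract}

\maketitle

\section{Introduction}

We begin with the quantities that will be compared throughout the paper. Write $\T=[-\frac12,\frac12]$, equipped with Lebesgue measure, and $[n]=\{1,\dots,n\}$.

\begin{defn}
For an integer-valued random variable $X$, set
\[
\varphi_X(x)\coloneqq \E e^{2\pi i xX},\qquad M(X)\coloneqq\max_{k\in\Z}\PP(X=k),\qquad \Delta(X)\coloneqq M(X)^{-2}-1 .
\]
The quantity $\Delta(X)$ is the \emph{discrete min-entropy power} of \cite{MMR}. When $X$ is uniform on a finite set $A\subset\Z$, we write $\varphi_A$ for $\varphi_X$.
\end{defn}

The analytic core of Ball's cube slicing theorem \cite{ball} is the inequality
\begin{equation}\label{eq:ball}
\int_\R\left|\frac{\sin\pi x}{\pi x}\right|^p dx\leq\sqrt{\frac2p},\qquad p\geq2,
\end{equation}
for which Nazarov and Podkorytov \cite{NP} later found a proof by distribution functions. Its discrete counterpart concerns the Dirichlet kernel. Using a transport argument, Melbourne and Roberto \cite{MR} proved that, for $n\geq2$ and $p\geq2$,
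\begin{equation}\label{eq:MR}
\int_\T|\varphi_{[n]}|^p\,dx=\int_\T\left|\frac{\sin n\pi x}{n\sin\pi x}\right|^p dx<\sqrt{\frac{2}{p(n^2-1)}} .
\end{equation}
The case $n\geq6$ is due to Xu, Madiman and Melbourne \cite{XMM}. For even integers $p$, the optimal constant in place of $2$ follows from the work of Mattner and Roos \cite{mattner-roos}.

Inequality \eqref{eq:MR} is not sharp for any fixed $n$. Moreover, its proofs rely on the explicit formula for the kernel, and so say nothing about other sets of frequencies. When $p=2k$ is even, one can pass to other sets by rearrangement, since $n^{2k}\int_\T|\varphi_A|^{2k}$ equals, for $|A|=n$, the additive energy
\[
T_k(A)\coloneqq\#\{(b_1,\dots,b_{2k})\in A^{2k}: b_1+\dots+b_k=b_{k+1}+\dots+b_{2k}\},
\]
and Gabriel \cite{gabriel} showed that $T_k(A)\leq T_k([n])$. Interpolating between these upper bounds loses too much when $p$ is close to $2$. We will use instead a \emph{lower} bound on $T_3$.

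\begin{lem}\label{lem:energy}
For every $A\subset\Z$ with $|A|=n$,
\[
T_3([n])-T_3(A)\leq\frac94\,n^2\big(T_2([n])-T_2(A)\big).
\]
\end{lem}

Roughly speaking, either the fourth moment of $\varphi_A$ is well below its maximum, or the sixth moment is large and the values of $|\varphi_A|$ are spread out. Both alternatives lower the moments of order $2<p<4$. Combined with a transport estimate for the Dirichlet kernel, this leads to the main result.

\begin{thm}\label{thm:main}
Let $A\subset\Z$ with $|A|=n\geq3$. For every $p\geq2$,
\begin{equation}\label{eq:main}
\int_\T\bigg|\frac1n\sum_{a\in A}e^{2\pi iax}\bigg|^p dx\leq\Big(n^2+\frac\pi6(n^2-1)(p-2)\Big)^{-1/2}.
\end{equation}
\end{thm}

Equality holds at $p=2$ by Parseval's identity. For $A=[n]$, Laplace's method shows that the ratio of the two sides tends to $1$ as $p\to\infty$. Hence \eqref{eq:main} is at least as strong, for every $p\geq 2$, as any bound of the form $(a_n+b_np)^{-1/2}$ valid on $[2,\infty)$, even one valid for the Dirichlet kernel only. The hypothesis $n\geq3$ is needed: for $n=2$ and $p=4$ the left side is $3/8>(4+\pi)^{-1/2}$. Nevertheless we obtain the optimal constant in \eqref{eq:MR} for all $n$.

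\begin{cor}\label{cor:constant}
Let $A\subset\Z$ with $|A|=n\geq2$. For every $p\geq2$,
\[
\int_\T|\varphi_A|^p\,dx\leq\frac{c_n}{\sqrt p},\qquad
c_n\coloneqq\begin{cases}\sqrt{6/(\pi(n^2-1))}& \text{if } n\leq4,\\ \sqrt2/n&\text{if } n\geq5.\end{cases}
\]
For each $n$ the constant $c_n$ is optimal, already for $A=[n]$.
\end{cor}

As a first application, we derive a version of Ball's inequality that requires no assumption on the distribution.

\begin{thm}\label{thm:general}
For every integer-valued random variable $X$ and every $p\geq2$,
\[
\int_\T|\varphi_X|^p\,dx\leq\Big(1+\frac p2\,\Delta(X)\Big)^{-1/2}.
\]
For $p=2$, equality holds if and only if $X$ is uniform on a finite set. For $p>2$, it holds if and only if $X$ is constant.
\end{thm}

A second application concerns entropy. On the real line, Bobkov and Chistyakov \cite{BC} deduced from Ball's theorem a min-entropy power inequality with the optimal constant $1/2$; its equality cases were found in \cite{MR2}. On the integers, Madiman, Melbourne and Roberto \cite{MMR} proved that $\Delta(\sum X_i)\geq c\sum\Delta(X_i)$ for independent summands with $c=1/20$, and observed that necessarily $c\leq1/2$. Related bounds for summands with $M(X_i)\leq1/6$ appear in \cite{XMM}, and Kurauskas \cite{kurauskas} recently obtained an asymptotically optimal bound on $M(\sum X_i)$ in the regime of large variance. Theorem \ref{thm:general} determines the constant.

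\begin{thm}\label{thm:EPI}
If $X_1,\dots,X_m$ are independent and integer-valued, then
\[
\Delta(X_1+\dots+X_m)\geq\frac12\sum_{i=1}^m\Delta(X_i).
\]
Suppose that the $X_i$ are not all constant. Then equality holds if and only if exactly two of them are non-constant, and these are uniform on $A$ and on $k-A$ for some finite $A\subset\Z$ and some $k\in\Z$.
\end{thm}

Section \ref{sec:main} also contains a sharp discrete slicing inequality and an extension of \eqref{eq:ball} to all bounded densities.

Let us finally say what is not proved here. The strongest statement one could hope for is $\|\varphi_A\|_p\leq\|\varphi_{[n]}\|_p$ for all real $p\geq2$. We neither prove nor disprove it, and we are not aware of a solution when $p$ is not an even integer. See \cite{christ} for the analogous problem in Euclidean space, and the recent preprint \cite{alsalem} for the reverse inequality at $p=1$, which is the strong Littlewood conjecture.

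\tableofcontents

\section{Additive energy, transport and majorization}\label{sec:tools}

We prepare three independent tools. After fixing a normalization we prove Lemma \ref{lem:energy}. Next we compare the Dirichlet kernel with a Gaussian. The last subsection treats two-point distributions by majorization.

\subsection{Basics on additive energy}

For $A\subset\Z$ with $|A|=n$, put $Y\coloneqq|\varphi_A|^2$. By Parseval's identity, $\mu_A(dx)\coloneqq nY(x)\,dx$ is a probability measure on $\T$. Set
\[
J_A(r)\coloneqq\int_\T Y^r\,d\mu_A=n\int_\T|\varphi_A|^{2r+2}\,dx,\qquad \varepsilon\coloneqq1-\frac1{n^2},\qquad\kappa\coloneqq\frac{\pi\varepsilon}3 .
\]
Since $x\mapsto hx \bmod 1$ preserves Lebesgue measure for every integer $h\neq0$, we have $J_A=J_{[n]}$ whenever $A$ is an arithmetic progression. For an integer $k\geq1$ we have $J_A(k)=T_{k+1}(A)/n^{2k+1}$, and a direct count gives the classical values
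\begin{equation}\label{eq:values}
T_2([n])=\frac{2n^3+n}{3},\qquad T_3([n])=\frac{11n^5+5n^3+4n}{20}.
\end{equation}
We will use the following rearrangement theorem; see also \cite[Chapter X]{HLP} and \cite{lev}.

\begin{thm}[Gabriel \cite{gabriel}]\label{thm:gabriel}
If $A\subset\Z$ and $|A|=n$, then $T_k(A)\leq T_k([n])$ for every integer $k\geq1$.
\end{thm}

Write $A=\{a_1<\dots<a_n\}$, and define the even functions
\[
\rho(h)\coloneqq|A\cap(A+h)|,\qquad D(h)\coloneqq n-\rho(h)=|A\setminus(A+h)| ,\qquad h\in\Z.
\]
We recall the elementary inequality
\begin{equation}\label{eq:rank}
\delta_{ij}\coloneqq D(a_j-a_i)-|j-i|\geq0,
\end{equation}
which is an equality for $A=[n]$. To see it, let $i<j$ and $h=a_j-a_i$. The elements $a_{i+1},\dots,a_j$ lie in $j-i$ distinct classes modulo $h$, and the least element of $A$ in each of these classes is not in $A+h$.

As $T_2(A)=\sum_{i,j}\rho(a_j-a_i)$, we obtain
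\begin{equation}\label{eq:delta}
\delta\coloneqq T_2([n])-T_2(A)=2\sum_{i<j}\delta_{ij}\geq0 .
\end{equation}
For $h>0$, the number $D(h)$ counts the maximal progressions of difference $h$ in $A$. If $A$ is not a progression, it follows that $\delta_{i,i+1}\geq1$ for all $i<n$, so that
\begin{equation}\label{eq:gap}
T_2(A)\leq T_2([n])-2(n-1).
\end{equation}

\subsection{Stability of the third energy}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Let $R(h)=\sum_x\rho(x)\rho(x-h)$. Then $R(0)=T_2(A)$ and $\sum_{i,j}R(a_j-a_i)=\sum_h\rho(h)R(h)=T_3(A)$. Since $2(R(0)-R(h))=\sum_x(\rho(x)-\rho(x-h))^2$, we have
\begin{equation}\label{eq:identity}
n^2T_2(A)-T_3(A)=\sum_{i<j}\sum_{x\in\Z}\big(\rho(x)-\rho(x-a_j+a_i)\big)^2 .
\end{equation}
Fix $i<j$, and put $h=a_j-a_i$ and $d=D(h)=j-i+\delta_{ij}$. The sets $P=A\setminus(A+h)$ and $Q=(A+h)\setminus A$ both have $d$ elements, and
\[
\rho(x)-\rho(x-h)=\rho_P(x)-\rho_Q(x),\qquad\text{where }\rho_B(x)\coloneqq|B\cap(A+x)| .
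\]
We expand the square and estimate the terms separately.

The $k$-th and $l$-th elements of $P$ are at least $|k-l|$ places apart in $A$. By \eqref{eq:rank},
\[
\sum_x\rho_P(x)^2=\sum_{b,b'\in P}\rho(b-b')\leq\sum_{k,l=1}^d(n-|k-l|)=nd^2-\frac{d^3-d}3\eqqcolon\Theta(d).
\]
The same bound holds for $\rho_Q$, because $Q-h\subset A$. For every integer $t$,
\[
\Theta(t+1)-\Theta(t)=n^2-(n-t)(n-t-1)\leq n^2,
\]
and therefore $\Theta(d)\leq\Theta(j-i)+n^2\delta_{ij}$.

For the cross term, the inclusions $P\subset A$ and $Q\subset A+h$ give $\rho_P(x)\geq d-D(x)$ and $\rho_Q(x)\geq d-D(h-x)$. At the distinct points $x=a_k-a_i$, $i<k<j$, this yields
\[
\rho_P(x)\geq(j-k-\delta_{ik})^+,\qquad\rho_Q(x)\geq(k-i-\delta_{kj})^+ .
\]
Since $(s-s')^+(t-t')^+\geq st-ts'-st'$ for non-negative $s,s',t,t'$, we get
\[
\sum_x\rho_P(x)\rho_Q(x)\geq\sum_{k=i+1}^{j-1}\big[(j-k)(k-i)-(k-i)\delta_{ik}-(j-k)\delta_{kj}\big].
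\]
When the right side is summed over $i<j$, a given $-\delta_{st}$, $s<t$, receives the total weight $(t-s)\big((n-t)+(s-1)\big)\leq n^2/4$. Thus \eqref{eq:delta} and \eqref{eq:identity} imply
\[
n^2T_2(A)-T_3(A)\leq C_n+n^2\delta+\frac{n^2}4\delta,\qquad C_n\coloneqq2\sum_{i<j}\Theta(j-i)-2\sum_{i<k<j}(j-k)(k-i).
\]

For $A=[n]$ every step is an equality. Indeed, all $\delta_{ij}$ vanish, $P=[h]$ and $Q=n+[h]$, and $\rho_P(x)\rho_Q(x)$ equals $(h-x)x$ for $0<x<h$ and is zero otherwise. Hence $C_n=n^2T_2([n])-T_3([n])$, and rearranging gives $T_3([n])-T_3(A)\leq\frac94n^2\delta$.
\end{proof}

\subsection{The Dirichlet kernel via transport}

In this subsection $A=[n]$ with $n\geq3$. Set
\[
W\coloneqq-\log Y,\qquad\beta\coloneqq\frac98+\frac1{4(n^2-1)},\qquad g_b(v)\coloneqq\frac{e^{-bv}}{\sqrt{\pi\kappa v}}\quad(b,v>0).
\]
For later use, note that
\begin{equation}\label{eq:gamma}
\int_0^\infty g_b(v)\,dv=\frac1{\sqrt{\kappa b}},\qquad\int_0^\infty vg_b(v)\,dv=\frac1{2b\sqrt{\kappa b}},
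\end{equation}
and that
\begin{equation}\label{eq:kb}
1.076<\kappa\beta=\frac\pi{24}\Big(9-\frac7{n^2}\Big)<\frac{3\pi}8 .
\end{equation}
As in \cite{MR}, we compare with a Gaussian by controlling the derivative of a change of variables. Here the change of variables is $W$ itself.

\begin{lem}\label{lem:transport}
Let $A=[n]$ with $n\geq3$.
\begin{enumerate}
\item[(i)] The image under $W$ of the restriction of $\mu_{[n]}$ to $(-\frac1n,\frac1n)$ has a density bounded by $g_\beta$.
\item[(ii)] The set $\{\frac1n\leq|x|\leq\frac12\}$ has $\mu_{[n]}$-measure at most $2/\pi^2$, and $Y\leq1/9$ on it.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $0<x<1/n$, and put $\omega=\pi^2(n^2-1)/3=\pi\kappa n^2$ and $\lambda=1/(n^2-1)$. The product formula for the sine, used in a similar way in \cite{NP,XMM,MR}, gives
\[
W(x)=2\sum_{j\geq1}\frac{\zeta(2j)}{j}(n^{2j}-1)x^{2j}\geq\omega x^2 .
\]
In particular $W(0)=W'(0)=0$, and $W'>0$ on $(0,1/n)$. Differentiating twice the formula $W=2\log(n\sin\pi x)-2\log\sin n\pi x$, and using $\sin^{-2}\theta\geq\theta^{-2}+\frac13$, we find
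\[
W''=\frac{2\pi^2}{\sin^2\pi x}(e^W-1)\geq2\Big(\frac1{x^2}+\frac{\pi^2}3\Big)(e^W-1)\geq2\omega\Big(\frac1W+\lambda\Big)(e^W-1).
\]
Multiply by $2W'$ and integrate from $0$ to obtain
\[
(W')^2\geq4\omega\int_0^W\Big(\frac1v+\lambda\Big)(e^v-1)\,dv=4\omega W\bigg(1+\sum_{k\geq1}\frac{W^k}{k!}\Big[\frac1{(k+1)^2}+\frac\lambda{k+1}\Big]\bigg).
\]
For $k=1$ the bracket equals $\gamma\coloneqq\frac14+\frac\lambda2<\frac13$. For $k\geq2$ it is at least $3^{-k}\geq\gamma^k$. Hence $(W')^2\geq4\omega We^{\gamma W}$. Since $W$ is even and $\beta=1+\gamma/2$, the density of the image measure at $v=W(x)$ is
\[
\frac{2ne^{-v}}{W'(x)}\leq\frac{ne^{-\beta v}}{\sqrt{\omega v}}=g_\beta(v).
\]

(ii) The measure of the set is at most $2\int_{1/n}^{1/2}(n\sin^2\pi x)^{-1}dx=\frac2{n\pi}\cot\frac\pi n\leq\frac2{\pi^2}$. Next put $t=n\pi|x|\in[\pi,n\pi/2]$. We must show that $n\sin(t/n)\geq3|\sin t|$, and we use that $\sin\theta/\theta$ decreases on $(0,\pi/2]$. If $t\geq3\pi/2$, then $n\sin(t/n)\geq n\sin(3\pi/(2n))\geq3$. If $t\leq3\pi/2$, then $n\sin(t/n)\geq3\sin(t/3)$, while $\sin t/\sin(t/3)=1+2\cos(2t/3)\in[-1,0]$.
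\end{proof}

\subsection{Two-point distributions and majorization}

Denote the right side in Theorem \ref{thm:general}, as a function of $u=M(X)$, by
\[
B_p(u)\coloneqq\Big(1+\frac p2(u^{-2}-1)\Big)^{-1/2},\qquad0<u\leq1 .
\]
The next lemma is proved by two crossing arguments of the kind introduced by Karlin and Novikoff \cite{KN}.

\begin{lem}\label{lem:twopoint}
For $0<w\leq1$ and $p>2$,
\[
\int_\T(1-w\sin^2\pi x)^{p/2}\,dx<B_p(1-w/2).
\]
\end{lem}

\begin{proof}
Put $s=p/2$, and let $V$ have density $e^{-v}/\sqrt{\pi v}$ on $(0,\infty)$, so that $\E e^{-tV}=(1+t)^{-1/2}$. The function $-\log\cos^2\pi x$ on $\T$ and the variable $3V$ have the respective densities
\[
q_1(v)=\frac1{\pi\sqrt{e^v-1}},\qquad q_2(v)=\frac{e^{-v/3}}{\sqrt{3\pi v}} .
\]
The function $(q_2/q_1)^2=\frac\pi3\int_0^1e^{(t-2/3)v}dt$ is strictly convex, exceeds $1$ near $0$, and tends to infinity. Since $q_1$ and $q_2$ have the same mass, $q_2-q_1$ is negative on some interval $(v_1,v_2)$ and positive outside its closure.

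Let $\Phi(y)=(1-w+wy)^s$, and let $\ell$ be the affine function that agrees with $\Phi$ at $e^{-v_1}$ and $e^{-v_2}$. By strict convexity, $(\Phi-\ell)(e^{-v})$ has the sign of $q_2(v)-q_1(v)$. Both densities integrate $e^{-v}$ to $1/2$, so $\int\ell(e^{-v})(q_2-q_1)\,dv=0$. Therefore $\int\Phi(e^{-v})(q_2-q_1)\,dv>0$, that is,
\[
\int_\T(1-w\sin^2\pi x)^s\,dx<\E H(V)^s,\qquad H(v)\coloneqq1-w+we^{-3v}.
\]

Now let $G(v)=e^{-bv}$ with $b=(1-w/2)^{-2}-1$. Then $\E G(V)=\E H(V)$ and $\E G(V)^s=B_p(1-w/2)$. If $w=1$, then $G=H$ and we are done. If $w<1$, then $H/G$ is convex, equals $1$ at $0$, and tends to infinity. So there is $v_0\geq0$ with $H\leq G$ on $[0,v_0]$ and $H\geq G$ on $[v_0,\infty)$. As $H$ is decreasing,
\[
G^s-H^s\geq sH^{s-1}(G-H)\geq sH(v_0)^{s-1}(G-H),
\]
and taking expectations gives $\E H(V)^s\leq\E G(V)^s$.
\end{proof}

\section{Ball's inequality for sets of integers and its consequences}\label{sec:main}

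We first prove Theorem \ref{thm:main}, and then pass to general distributions, to sums of independent variables, and to the real line.

\subsection{Arbitrary sets: proof of Theorem \ref{thm:main}}

With $r=p/2-1$, inequality \eqref{eq:main} reads
\begin{equation}\label{eq:goal}
J_A(r)\leq(1+\kappa r)^{-1/2},\qquad r\geq0 .
\end{equation}
Two estimates for the Dirichlet kernel are needed. Their proofs are given at the end of this subsection.

\begin{lem}\label{lem:integers}
For $n\geq3$ and every integer $k\geq1$, we have $J_{[n]}(k)^{-2}\geq\frac{16}{15}+\kappa k$.
\end{lem}

\begin{lem}\label{lem:small}
Inequality \eqref{eq:goal} holds for $A=[3]$ and $A=[4]$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $r=0$ is an identity. For $r>0$ there are three regimes.

\smallskip
\noindent$\bullet$ \emph{$r\geq1$.} Write $r=k+\tau$ with $k\geq1$ an integer and $0\leq\tau<1$, and put $a=\frac{16}{15}+\kappa k$. We apply H\"older's inequality, Theorem \ref{thm:gabriel} and Lemma \ref{lem:integers}, and then the bound $(1+t)^\tau\geq1+\tau t-t^2/8$ for $t\geq0$. This gives
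\[
J_A(r)^{-2}\geq a^{1-\tau}(a+\kappa)^\tau\geq\frac{16}{15}+\kappa r-\frac{\kappa^2}{8a}.
\]
Since $\kappa<\frac\pi3<\frac{16}{15}$, we have $a>2\kappa$ and $\frac{\kappa^2}{8a}<\frac\kappa{16}<\frac1{15}$. This proves \eqref{eq:goal}.

\smallskip
\noindent$\bullet$ \emph{$0<r<1$ and $n\geq5$.} Let $m_j=\int(1-Y)^j\,d\mu_A$, and let $\eta=\delta/n^3\geq0$ with $\delta$ as in \eqref{eq:delta}. By \eqref{eq:values} and Lemma \ref{lem:energy},
\[
m_1=1-\frac{T_2(A)}{n^3}=\frac\varepsilon3+\eta,\qquad
m_2=1-\frac{2T_2(A)}{n^3}+\frac{T_3(A)}{n^5}\geq\frac\varepsilon3\cdot\frac{13-12n^{-2}}{20}-\frac\eta4 .
\]
Put $z=0.626$, which is the value of $(13-12n^{-2})/20$ at $n=5$. Then
\begin{equation}\label{eq:m2}
m_2-zm_1\geq-\big(z+\tfrac14\big)\eta .
\end{equation}
Consider, on $[0,1]$, the function
\[
\chi(t)\coloneqq\frac{1-(1-t)^r}{t}=\sum_{k\geq0}b_kt^k,\qquad b_k=\frac r{k+1}\prod_{j=1}^k\Big(1-\frac rj\Big).
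\]
We have $b_0=r$ and $0\leq b_k\leq r/(k+1)$. In particular $\chi$ is increasing and convex, so it lies above its tangent at $z$. As $1-Y^r=(1-Y)\chi(1-Y)$, integration and \eqref{eq:m2} give
\begin{equation}\label{eq:tangent}
1-J_A(r)\geq\chi(z)m_1+\chi'(z)(m_2-zm_1)\geq\frac\varepsilon3\chi(z)+\eta\Big(\chi(z)-\big(z+\tfrac14\big)\chi'(z)\Big).
\end{equation}

We claim that the coefficient of $\eta$ is positive. It is a linear combination of the $b_k$ in which every $b_k$ with $k\geq1$ has a negative weight. It is therefore at least $r\big(\chi_0(z)-(z+\frac14)\chi_0'(z)\big)$, where $\chi_0(t)=\sum_{k\geq0} t^k/(k+1)=-\log(1-t)/t$. With $L\coloneqq-\log(1-z)=0.9834\ldots$, we have
\[
\chi_0(z)=\frac Lz>1.5709>\frac\pi2,\qquad\big(z+\tfrac14\big)\chi_0'(z)=\frac{z+1/4}{z}\Big(\frac1{1-z}-\frac Lz\Big)<1.55,
\]
which proves the claim.

Finally, $\kappa>1$ because $n\geq5$. By concavity, $\frac32\log(1+\kappa t)\geq\frac32t\log2\geq Lt$ for $t\in[0,1]$. So \eqref{eq:tangent} yields
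\[
1-J_A(r)\geq\frac{\varepsilon L}{3z}\int_0^re^{-Lt}\,dt\geq\frac\kappa2\int_0^r(1+\kappa t)^{-3/2}\,dt=1-(1+\kappa r)^{-1/2}.
\]

\smallskip
\noindent$\bullet$ \emph{$0<r<1$ and $n\in\{3,4\}$.} Arithmetic progressions are covered by Lemma \ref{lem:small}. For any other set, \eqref{eq:values} and \eqref{eq:gap} give $J_A(1)\leq15/27$ if $n=3$, and $J_A(1)\leq38/64$ if $n=4$. Both numbers are less than $e^{-1/2}$, and here $\kappa<1$. By Jensen's inequality,
\[
J_A(r)\leq J_A(1)^r\leq e^{-\kappa r/2}\leq(1+\kappa r)^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:constant}]
One checks that $c_n^{-2}=\min\{n^2/2,\ \pi(n^2-1)/6\}$. Hence $n^2+\frac\pi6(n^2-1)(p-2)\geq pc_n^{-2}$, and Theorem \ref{thm:main} settles the case $n\geq3$. For $n=2$, use $\cos\pi x\leq e^{-\pi^2x^2/2}$ on $\T$. Optimality follows by taking $A=[n]$, with $p=2$ if $n\geq5$ and with $p\to\infty$ if $n\leq4$.
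\end{proof}

We now prove the two postponed lemmas.

\begin{proof}[Proof of Lemma \ref{lem:integers}]
By \eqref{eq:values},
\[
J_{[n]}(1)=\frac23\Big(1+\frac1{2n^2}\Big),\qquad J_{[n]}(2)\leq\frac{11}{20}\Big(1+\frac1{2n^2}\Big).
\]
Since $(1+\frac1{2n^2})^{-2}\geq\varepsilon\geq\frac89$, the cases $k=1,2$ follow from
\[
\frac89\Big(\frac94-\frac\pi3\Big)>1.069>\frac{16}{15},\qquad\frac89\Big(\frac{400}{121}-\frac{2\pi}3\Big)>1.076>\frac{16}{15}.
\]
Let $k\geq3$ and $N=\kappa(\beta+k)$. Lemma \ref{lem:transport} and \eqref{eq:gamma} give $J_{[n]}(k)\leq N^{-1/2}+2\pi^{-2}9^{-k}$. Using $(1+t)^{-2}\geq1-2t$ and \eqref{eq:kb}, we deduce that
\[
J_{[n]}(k)^{-2}\geq N-\frac{4N^{3/2}}{\pi^29^k}\geq1.076+\kappa k-\frac4{\pi^29^k}\Big(\frac\pi3\Big(k+\frac98\Big)\Big)^{3/2}.
\]
The subtracted term decreases with $k$ and is less than $0.006$ at $k=3$. As $1.07>\frac{16}{15}$, the proof is complete.
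\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Write $\mu=\mu_{[n]}$ and $v_*=\log9$. Let $V$ have density $g_{1/\kappa}$, so that $\E V=\kappa/2$ and $\E e^{-rV}=(1+\kappa r)^{-1/2}$. By Lemma \ref{lem:transport}, and since $\beta>1/\kappa$,
\[
\mu(W>v)\geq1-\int_0^vg_\beta\geq\PP(V>v),\qquad0<v<v_* .
\]
Splitting the integral below at $v_*$, we obtain
\begin{align*}
(1+\kappa r)^{-1/2}-J_{[n]}(r)&=r\int_0^\infty e^{-rv}\big(\mu(W>v)-\PP(V>v)\big)\,dv\\
&\geq re^{-rv_*}\Big(\int_0^{v_*}\mu(W>v)\,dv-\frac\kappa2\Big).
\end{align*}
It remains to show that the last factor is positive. By \eqref{eq:gamma},
\begin{align*}
\int_0^{v_*}\mu(W>v)\,dv&\geq v_*-\int_0^{\infty}(v_*-v)g_\beta(v)\,dv-\int_{v_*}^\infty(v-v_*)g_\beta(v)\,dv\\
&\geq v_*-\frac{v_*-1/(2\beta)}{\sqrt{\kappa\beta}}-\frac{9^{-\beta}}{\beta^2\sqrt{\pi\kappa v_*}} .
\end{align*}
For $n=3$ we have $\kappa=8\pi/27$ and $\beta=37/32$; the bound exceeds $0.472$, whereas $\kappa/2<0.466$. For $n=4$ we have $\kappa=5\pi/16$ and $\beta=137/120$; the bound exceeds $0.511$, whereas $\kappa/2<0.491$.
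\end{proof}

\subsection{Arbitrary distributions: proof of Theorem \ref{thm:general}}

The following decomposition is known, and is usually obtained from extreme points (see \cite{MMR,kurauskas}). We prove it by Madow's systematic sampling \cite{madow}, which also handles infinite supports.

\begin{lem}\label{lem:mixture}
Let $X$ be integer-valued and $u=M(X)$. There is a random finite set $\mathcal A\subset\Z$ such that
\[
\varphi_X=\E\varphi_{\mathcal A},\qquad\E|\mathcal A|^{-1}=u,\qquad\lfloor1/u\rfloor\leq|\mathcal A|\leq\lceil1/u\rceil .
\]
\end{lem}

\begin{proof}
Partition $[0,1)$ into half-open intervals $I_k$ of length $\PP(X=k)$. For $t\in[0,u)$, let $A_t$ be the set of $k$ for which $I_k$ meets $t+u\Z$. Each $I_k$ contains at most one point of $t+u\Z$. Hence $|A_t|=|[0,1)\cap(t+u\Z)|$ lies in the stated range, and $\{t:k\in A_t\}$ has measure $\PP(X=k)$. It follows that $\int_0^u|A_t|\,dt=1$ and $\varphi_X=\int_0^u|A_t|\,\varphi_{A_t}\,dt$. Take $\mathcal A=A_t$, where $t$ has density $|A_t|$ on $[0,u)$.
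\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $u=M(X)$. For $p=2$ the claim is $\sum_k\PP(X=k)^2\leq u$, with equality exactly for uniform laws. The case $u=1$ is trivial. So let $p>2$ and $u<1$, and take $\mathcal A$ from Lemma \ref{lem:mixture}.

Suppose first that $u\leq1/2$, so that $|\mathcal A|\geq2$. Every set $A$ with $n\geq2$ elements satisfies $\|\varphi_A\|_p^p<B_p(1/n)$. For $n=2$ this is Lemma \ref{lem:twopoint} with $w=1$. For $n\geq3$ it follows from Theorem \ref{thm:main}, because $B_p(1/n)^{-2}=n^2+\frac12(n^2-1)(p-2)$ and $\frac\pi6>\frac12$.

Moreover, $B_p^{1/p}$ is concave on $(0,\frac12]$. Indeed, put $\ell=\log B_p$ and $\theta=1-2/p$. Then $\ell'(t)=1/(t(1-\theta t^2))$ and $\ell''=-(1-3\theta t^2)(\ell')^2$. So $(B_p^{1/p})''$ has the sign of $\frac1p-1+3\theta t^2$, which is at most $-\frac1p$ for $t\leq\frac12$. The inequalities of Minkowski and Jensen now give
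\[
\|\varphi_X\|_p\leq\E\|\varphi_{\mathcal A}\|_p<\E\big[B_p(|\mathcal A|^{-1})^{1/p}\big]\leq B_p(u)^{1/p}.
\]

Suppose next that $1/2<u<1$. Then $|\mathcal A|\in\{1,2\}$, and $w=\PP(|\mathcal A|=2)$ satisfies $u=1-w/2$. Let $h$ be distributed as the distance between the two points of $\mathcal A$, conditionally on $|\mathcal A|=2$. Then
\[
|\varphi_X(x)|^2\leq\E|\varphi_{\mathcal A}(x)|^2=\E\big[1-w\sin^2\pi hx\big].
\]
By Jensen's inequality and Lemma \ref{lem:twopoint},
\[
\int_\T|\varphi_X|^p\,dx\leq\E\int_\T(1-w\sin^2\pi hx)^{p/2}\,dx=\int_\T(1-w\sin^2\pi x)^{p/2}\,dx<B_p(u).\qedhere
\]
\end{proof}

\subsection{Entropy power and discrete slicing: proof of Theorem \ref{thm:EPI}}

We follow Ball's use of H\"older's inequality \cite{ball}, as adapted to the integers in \cite{XMM,MR,MMR}.

\begin{proof}[Proof of Theorem \ref{thm:EPI}]
We may discard the constant summands, and assume that at least one summand remains. Put $S=\sum X_i$ and $\Sigma=\sum\Delta(X_i)$. If $\Delta(X_i)<\Sigma/2$ for all $i$, then the exponents $p_i=\Sigma/\Delta(X_i)$ exceed $2$ and satisfy $\sum1/p_i=1$. Fourier inversion, H\"older's inequality and Theorem \ref{thm:general} give
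\[
M(S)\leq\int_\T\prod_i|\varphi_{X_i}|\,dx\leq\prod_i\|\varphi_{X_i}\|_{p_i}<(1+\Sigma/2)^{-1/2},
\]
that is, $\Delta(S)>\Sigma/2$. Otherwise we may assume that $\Delta(X_1)\geq\Sigma/2$. Then $M(S)\leq M(X_1)$ gives $\Delta(S)\geq\Sigma/2$.

Equality can occur only in the second case, and it requires $\Delta(S)=\Delta(X_1)=\Sigma/2$. Let $k$ be a mode of $S$ and $S'=S-X_1$. Since $M(S)=M(X_1)$, every point of $k-\supp S'$ is a mode of $X_1$. Put $t_i=M(X_i)^{-1}-1>0$. The variable $X_1$ has at most $t_1+1$ modes, and $|\supp X_i|\geq t_i+1$. Using $|B+C|\geq|B|+|C|-1$ for finite non-empty $B,C\subset\Z$, we get
\begin{equation}\label{eq:supports}
\sum_{i\geq2}t_i\leq\sum_{i\geq2}(|\supp X_i|-1)\leq|\supp S'|-1\leq t_1 .
\end{equation}
On the other hand, $\Delta(X_1)=\Sigma/2$ means that $t_1^2+2t_1=\sum_{i\geq2}(t_i^2+2t_i)$. This is compatible with \eqref{eq:supports} only if there are exactly two summands and $t_2=t_1$. All the inequalities in \eqref{eq:supports} are then equalities. Thus $X_2$ is uniform, and $X_1$ is uniform on $k-\supp X_2$. Conversely, such a pair satisfies $M(S)=M(X_1)=M(X_2)$, which gives equality.
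\end{proof}

Taking uniform variables, we obtain the sharp form of the slicing inequality of \cite{MR}. There the sets are intervals, and the term $2$ in the denominator is absent.

\begin{cor}[Discrete slicing]
Let $A_1,\dots,A_m\subset\Z$ have cardinalities $l_1,\dots,l_m\geq1$. For every $k\in\Z$,
\[
\#\Big\{z\in A_1\times\dots\times A_m:\sum_{i=1}^mz_i=k\Big\}\leq\frac{\sqrt2\,\prod_{i=1}^ml_i}{\sqrt{2+\sum_{i=1}^m(l_i^2-1)}} .
\]
Equality holds when $A_2=k-A_1$ and $A_i=\{0\}$ for $i\geq3$.
\end{cor}

\subsection{Bounded densities on the line}

Write $\hat f(\xi)=\int_\R f(x)e^{2\pi ix\xi}\,dx$.

\begin{cor}\label{cor:line}
For every bounded probability density $f$ on $\R$ and every $p\geq2$,
\[
\int_\R|\hat f(\xi)|^p\,d\xi\leq\frac{\|f\|_\infty}{\sqrt{1+\frac\pi6(p-2)}}\leq\sqrt{\frac2p}\,\|f\|_\infty .
\]
\end{cor}

\begin{proof}
Let $X$ have density $f$, and set $X_N=\lfloor NX\rfloor$ and $n=\lfloor N/\|f\|_\infty\rfloor$. For large $N$ we have $n\geq3$ and $M(X_N)\leq1/n$. By Lemma \ref{lem:mixture}, the law of $X_N$ is a mixture of uniform laws on sets with at least $n$ points. Convexity and Theorem \ref{thm:main} then give
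\[
\int_{-N/2}^{N/2}|\varphi_{X_N}(\xi/N)|^p\,d\xi=N\int_\T|\varphi_{X_N}|^p\,dx\leq N\Big(n^2+\frac\pi6(n^2-1)(p-2)\Big)^{-1/2}.
\]
Since $\varphi_{X_N}(\xi/N)\to\hat f(\xi)$ as $N\to\infty$, Fatou's lemma gives the first inequality. The second follows from $\frac\pi6>\frac12$.
\end{proof}

\begin{remark}
For the uniform density on $[-\frac12,\frac12]$ we recover \eqref{eq:ball}, and the first bound is exact at $p=2$ and asymptotically exact as $p\to\infty$. For that particular density and $p\geq9/4$, K\"onig and Koldobsky \cite{KK} have the slightly smaller bound $\sqrt{6/(\pi p)}$. For general $f$, Beckner's sharp Hausdorff--Young inequality \cite{beckner} gives the constant $p^{-1/2}(1+\frac1{p-1})^{(p-1)/2}$, which exceeds $\sqrt{2/p}$ for every $p>2$.
\end{remark}

\end{document}
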